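\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\FF{{\mathcal F}}
\def\BB{{\mathcal B}}
\def\la{\langle}
\def\ra{\rangle}
\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\Alt{{\rm Alt}}
\def\Cay{{\rm Cay}}
\def\fix{{\rm fix}}
\def\AGL{{\rm AGL}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\Tr{{\rm Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{When a Cayley digraph determines its abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group whose Sylow $p$-subgroup has rank at most $p/3$. We show that if a Cayley digraph of $G$ is also a Cayley digraph of an abelian group with a different Sylow $p$-subgroup, then it is a generalized wreath product with respect to a subgroup of order $p$ and a subgroup of index $p$. Nothing is assumed about the exponent of $G$ or its other Sylow subgroups. The condition is necessary and sufficient when the Sylow $p$-subgroup is elementary abelian, and the theorem fails in rank $p+1$. Along the way we prove, with no restriction on the groups, that any two regular abelian subgroups of the automorphism group of a digraph can be conjugated into a common solvable subgroup.
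\end{abstract}

\section{Introduction}

One digraph can be a Cayley digraph of several nonisomorphic groups, and one would like to read off from the connection set when this happens. For abelian groups, the known criteria require one of the two groups to be cyclic. Joseph \cite{Joseph} settled order $p^2$. Morris \cite{Morris}, for odd $p$, and Kov\'acs and Servatius \cite{KS}, for $p=2$, showed that a circulant digraph of order $p^a$ is a Cayley digraph of another abelian group exactly when it is a nontrivial wreath product. Dobson and Morris \cite{DM} gave a criterion for circulants of order $n$ when the product $k$ of the primes dividing $n$ satisfies $\gcd(k,\varphi(k))=1$. They asked for conditions on the connection set when neither group is cyclic \cite[Problem 4.1]{DM}. If the second group is allowed to be nonabelian, the examples of Morgan, Morris and Verret \cite{MMV} show that there need be no wreath structure at all.

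In this paper both groups are abelian, and neither need be cyclic. We show in Theorem \ref{main} that if the Sylow $p$-subgroup has rank at most $p/3$, then its isomorphism type can change only when the digraph is a generalized wreath product at $p$. The exponent and the other Sylow subgroups are arbitrary, and there is no arithmetic condition relating different primes. When the Sylow $p$-subgroup is elementary abelian, this is a necessary and sufficient condition (Corollary \ref{criterion}). For $p$-groups, rank at most $p-1$ is enough (Theorem \ref{pgroup}), while rank $p+1$ is not (Example \ref{sharp}). For a general Sylow $p$-subgroup our condition is only necessary, and we do not list all the groups that occur.

The first step in problems of this kind is to conjugate two regular groups so that they generate a manageable group. Muzychuk \cite{Muz99} showed that two regular cyclic groups can always be conjugated to generate a solvable group; see also \cite[Section 2]{DM}. For noncyclic abelian groups, this step and the subsequent reduction to Sylow subgroups have been carried out under the assumption that there is a chain of block systems with prime indices \cite{Dob14,Dob18,WQYG}. Problem 4.2 of \cite{DM} asks when that assumption can be met. It cannot always be met, and solvability itself can fail (Remark \ref{A5}). We show in Theorem \ref{solvable} that for automorphism groups of digraphs, solvability can be achieved for \emph{all} pairs of regular abelian subgroups. It follows that the reduction to nilpotent groups in \cite{DM} extends, for digraphs, to all abelian groups under a natural arithmetic condition (Corollary \ref{nilpotent}).

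Our approach is to carry the power maps of the two regular groups along with the groups themselves. By Schur's theorem on multipliers, these maps normalize the automorphism group. They first rule out nonabelian composition factors. They then force any difference between the two groups to be a polynomial function of degree at least $p-1$, and a function of such high degree produces the wreath structure. The use of a smallest group generated by conjugates follows \cite{Muz99,DM}, and as in those papers we rely on the Classification of the Finite Simple Groups, here through a theorem of Li \cite{Li}. Generalized wreath products come from the theory of Schur rings over cyclic groups \cite{LM}, and were used for abelian groups in \cite{DSV}. The closest precedent for our bound on the rank is a theorem of Featherstonhaugh, Caranti and Childs \cite{FCC}: if an abelian $p$-group $G$ has rank less than $p-1$, then every regular abelian subgroup of its holomorph is isomorphic to $G$.

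The rest of this section gives the definitions needed to state the main theorem. Section 2 contains the group theory, and Section 3 applies it to digraphs. All groups are finite. For an abelian group $X$ we write $X_p$ for its Sylow $p$-subgroup and $X_\pi$ for its Hall $\pi$-subgroup. The {\bf rank} of $X$ is its least number of generators.

\begin{defn}
Let $G$ be an abelian group, written additively, and $S\subseteq G$. The {\bf Cayley digraph} $\Cay(G,S)$ has vertex set $G$ and arcs $(g,g+s)$ for $g\in G$ and $s\in S$. We identify $G$ with its group of translations.
\end{defn}

A digraph is isomorphic to a Cayley digraph of $H$ if and only if its automorphism group has a regular subgroup isomorphic to $H$.

\begin{defn}
Let $p$ be a prime. We call $\Cay(G,S)$ a {\bf generalized wreath product at $p$}, or a {\bf $p$-wreath}, if there are subgroups $L\le U$ of $G$ with $|L|=|G:U|=p$ such that $S\setminus U$ is a union of cosets of $L$.
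\end{defn}

\begin{thm}\label{main}
Let $G$ be an abelian group, $\Gamma=\Cay(G,S)$, and $H$ a regular abelian subgroup of $\Aut(\Gamma)$.
\begin{enumerate}
\item Let $p$ be a prime. If $G_p$ has rank at most $p/3$ and $\Gamma$ is not a $p$-wreath, then $H_p\cong G_p$.
\item If the hypotheses of (1) hold for every prime dividing $|G|$, then $H$ is conjugate to $G$ in $\Aut(\Gamma)$.
\end{enumerate}
\end{thm}

In case (2), $G$ is the only abelian group of which $\Gamma$ is a Cayley digraph, and $\Gamma$ is a CI-digraph by Babai's criterion \cite{Babai}. There are no $p$-wreaths unless $p^2$ divides $|G|$, so (2) contains the odd case of Muzychuk's theorem \cite{Muz95} on circulants of square-free order.

\section{Group Theoretic Results}

Permutations act on the left, and $X^\delta=\delta^{-1}X\delta$. We write $K_B$ for the setwise stabilizer of a set $B$ in $K$. If $B'\subset B$ are blocks of a transitive group $K$, then $B/B'$ is the set of translates of $B'$ in $B$. We call it {\bf primitive} if no block lies strictly between $B'$ and $B$. The kernel of $K$ on a block system $\BB$ is $\fix_K(\BB)$.

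Two facts about a regular abelian subgroup $X\le K$ will be used without comment. First, $X$ is its own centralizer in the symmetric group. Second, if $B\in\BB$, then $X_B$ is regular on every block of $\BB$, and $X/X_B$ is regular on $\BB$.

The {\bf orbitals} of $K$ are its orbits on ordered pairs, and its {\bf $2$-closure} $K^{(2)}$ is the group of all permutations preserving each orbital. Automorphism groups of digraphs are $2$-closed, and the $2$-closure of a $p$-group is a $p$-group \cite{Wie69}.

\begin{defn}
Let $X\le\Sym(\Omega)$ be regular and abelian, $o\in\Omega$, and $m$ coprime to $|\Omega|$. The {\bf multiplier} $\mu_m^X$ at $o$ is the permutation $xo\mapsto x^mo$ $(x\in X)$. We write $\widehat X$ for the group generated by $X$ and all its multipliers. It does not depend on $o$, and it normalizes every subgroup of $X$.
\end{defn}

The following is a form of Schur's theorem on multipliers \cite[Theorem 23.9]{Wie64}.

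\begin{lem}\label{schur}
Let $X$ and $Y$ be regular abelian subgroups of a $2$-closed group $K$. Then $\mu_m^X$ normalizes $K$, and $\mu_m^X(\mu_m^Y)^{-1}\in K$.
\end{lem}

\begin{proof}
We may assume that $m$ is prime. The adjacency matrix $A$ of an orbital $O$ is a sum of distinct permutation matrices $s\in X$. So $A^m\equiv\sum s^m\pmod m$, and the right side is the adjacency matrix of $\mu_m^X(O)$. Thus $\mu_m^X(O)$ is $K$-invariant and does not depend on $X$. It follows that $\mu_m^X$ and $\mu_m^Y$ permute the orbitals, and do so in the same way.
\end{proof}

\begin{thm}[Theorem 1.1 of \cite{Li}]\label{li}
Suppose that a primitive group is not of affine type and has a regular abelian subgroup. Then its socle is $T^l$ in product action on $Y^l$, where $l\ge1$ and $T$ is a nonabelian simple group that is $2$-transitive on $Y$. Every regular abelian subgroup has the form $A_1\times\dots\times A_l$, where $A_j$ is regular on the $j$th coordinate and trivial on the others. Moreover, one of the following holds:
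\begin{enumerate}
\item $|Y|$ is prime;
\item $T=\Alt(Y)$;
\item $T=M_{12}$, $|Y|=12$ and $A_j\le T$;
\item $T=\PSL(d,q)$, $|Y|=(q^d-1)/(q-1)$, and either $A_j$ is a Singer subgroup of $\PGL(d,q)$, or $(d,q)=(2,8)$ and $A_j$ is cyclic.
\end{enumerate}
\end{thm}

The next lemma is a variant of one in \cite[Section 2]{DM}.

\begin{lem}\label{oneclass}
In Theorem \ref{li}, there is a prime $r$ dividing $|Y|$ such that the subgroups of order $r$ of all the possible groups $A_j$ are conjugate under $T$.
\end{lem}

\begin{proof}
In case (1) they are Sylow subgroups of $T$. In case (2), with $|Y|$ composite, any $r$ will do, since a product of two or more disjoint $r$-cycles commutes with an odd permutation. In case (3) take $r=3$, as $M_{12}$ has one class of fixed-point-free elements of order $3$. In case (4), Singer subgroups are conjugate in $\PGL(d,q)$ and each supplements $T$ in that group, so they are conjugate under $T$. If $(d,q)=(2,8)$, the subgroup of order $3$ of $A_j$ lies in $T$, whose Sylow $3$-subgroups are cyclic.
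\end{proof}

\begin{lem}\label{minimal}
Let $G$ and $H$ be regular abelian groups on $\Omega$, and $F=\la\widehat G,\widehat H\ra$. Suppose that $F=\la\widehat G,\widehat H^\delta\ra$ for every $\delta\in F$. Then $F$ is solvable. If $B/B'$ is primitive for $F$ and has odd size, then $G_B$ and $H_B$ both induce on it the translation group of the affine group induced by $F_B$.
\end{lem}

\begin{proof}
The hypothesis is inherited by the action on any block system. So, by induction, we need only consider a system $\BB$ of minimal blocks of size greater than $1$, where possibly $\BB=\{\Omega\}$. We must show that $N=\fix_F(\BB)$ is solvable, and prove the last assertion for a block $B\in\BB$. Throughout, $X$ stands for either $G$ or $H$. By hypothesis, if $\widehat G$ and $\widehat H$ normalize conjugate subgroups of $F$, then these subgroups are normal in $F$.

Suppose first that $F_B$ is not of affine type on $B$. Let $M\le N$ be a minimal normal subgroup of $F$. On each block, $M$ induces the socle described in Theorem \ref{li}. Hence $M=T_1\times\dots\times T_s$ with $T_i\cong T$, and each $T_i$ induces a simple factor of the socle on some block. By Theorem \ref{li}, $X_B$ normalizes $T_i$ and acts on it as one of the groups $A_j$.

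Take $r$ from Lemma \ref{oneclass}, and choose $a\in X_B$ inducing an automorphism of order $r$ on $T_i$. Since $r$ divides $|T_i|$, the centralizer $C_{T_i}(a)$ is a nontrivial proper subgroup of $T_i$. As $\widehat X$ normalizes $\la a\ra$, we may use the same $a$ for all factors in the $\widehat X$-orbit of $T_i$. The product $D_X$ of the $s$ centralizers is then normalized by $\widehat X$. By Lemma \ref{oneclass}, $D_G$ and $D_H$ are conjugate in $M$. They are not normal in $M$, a contradiction.

So each block of $\BB$ is an affine space over some $\F_p$. Suppose that $p$ is odd. The multiplier $\mu_{-1}^X$ at a point of $B$ acts on $B$ as an affine involution with just one fixed point, so its linear part is $-1$. It therefore centralizes the linear parts of the elements of $X_B$, and it also inverts them. These linear parts have odd order, so they are trivial. This proves the last assertion.

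Now let $p$ be arbitrary, and suppose that $N$ is not solvable. Let $R$ be its solvable radical, and let $M/R=T_1\times\dots\times T_s$ be a minimal normal subgroup of $F/R$ in $N/R$, with each $T_i$ nonabelian simple. Fix $i$. For $C\in\BB$, let $N(C)\trianglelefteq N$ consist of the elements that act on $C$ as translations. The intersection of all the $N(C)$ is abelian. Since $T_i$ is perfect, taking iterated commutators shows that $T_i\not\le N(C)R/R$ for some $C$.

Let $J$ be the group of those multipliers $\mu_m^X$, at a fixed point of $C$, for which $m\equiv1$ modulo $|X_2|$. These act on $C$ as scalars (trivially, if $p=2$), so $[N,J]\le N(C)$. As $N(C)R/R$ meets $M/R$ in a product of factors other than $T_i$, it follows that $J$ centralizes $T_i$. Some element of $J$ inverts $X_{2'}$. Hence the normalizer of $T_i$ in $X_{2'}$, having odd order, also centralizes $T_i$.

Finally, $X_{2'}J$ is a normal subgroup of $\widehat X$ of $2$-power index. So the normalizer of $T_i$ in $\widehat X$ induces a $2$-group on $T_i$, and normalizes a Sylow $2$-subgroup of $T_i$. This holds for every $i$, so $\widehat X$ normalizes a Sylow $2$-subgroup of $M/R$. These Sylow subgroups are conjugate and not normal, a contradiction.
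\end{proof}

Recall that a solvable group has a Hall system, that any two Hall systems are conjugate, and that a Hall system of a subgroup extends to one of the whole group \cite[Section I.4]{DH}.

\begin{thm}\label{solvable}
Let $G$ and $H$ be regular abelian subgroups of a $2$-closed group $K_0$. After replacing $H$ by a conjugate in $K_0$, the group $F=\la\widehat G,\widehat H\ra$ normalizes $K_0$ and satisfies the conclusions of Lemma \ref{minimal}. In particular, $\la G,H\ra$ is solvable. We may also assume that there are a Hall system $\{F_\pi\}$ of $F$ and a point $o$ such that $G_\pi,H_\pi\le F_\pi$ for all $\pi$, and $F_po=G_po=H_po$ for all primes $p$.
\end{thm}

\begin{proof}
By Lemma \ref{schur}, $F$ normalizes $K_0$ and $F\le\widehat HK_0$. So every $F$-conjugate of $H$ is a $K_0$-conjugate. If we choose $H$ in its $K_0$-class to make $|F|$ least, then Lemma \ref{minimal} applies, and further conjugation of $H$ within $F$ does not change $F$.

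Extend the Hall system of $G$ to a Hall system $\{F_\pi\}$ of $F$. Some conjugate of $H$ has its Hall subgroups in the $F_\pi$. Likewise, some point stabilizer $F_o$ meets each $F_\pi$ in a Hall $\pi$-subgroup of $F_o$. Then $|F_po|=|G_p|=|H_p|$.
\end{proof}

\begin{rem}\label{A5}
The theorem fails for groups that are not $2$-closed. Let $V=\F_4^2$. For a homomorphism $\rho:\Z_{15}\to\SL(2,4)$, the permutations
$$(v,t)\mapsto(\rho(s)v+\rho(t+s)w,\ t+s)\qquad(w\in V,\ s\in\Z_{15})$$
form a regular abelian group $G_\rho$ on $V\times\Z_{15}$. Choose $\rho$ and $\sigma$ with images of orders $3$ and $5$. Taking linear parts maps $K=\la G_\rho,G_\sigma\ra$ to $\SL(2,4)\cong\Alt(5)$, and any two subgroups of orders $3$ and $5$ generate $\Alt(5)$. So $\la G_\rho,G_\sigma^\delta\ra$ is not solvable for any $\delta\in K$. By the result of \cite{Dob14} mentioned above, none of these groups has a chain of block systems with prime indices.
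\end{rem}

For cyclic $G$, the hypothesis of the next result is the condition $\gcd(k,\varphi(k))=1$.

\begin{cor}\label{nilpotent}
Let $G$ be abelian of order $n$. Suppose that $q\nmid p^i-1$ whenever $p$ and $q$ are distinct primes dividing $n$ and $1\le i\le{\rm rank}(G_p)$. If $G$ and $H$ are regular abelian subgroups of a $2$-closed group $K_0$, then $\la G,H^\delta\ra$ is nilpotent for some $\delta\in K_0$.
\end{cor}

\begin{proof}
If $n$ is even, it is a power of $2$ and Sylow's theorem applies. Otherwise choose $H$ and $F$ as in Theorem \ref{solvable}. Fix $p\mid n$, and let $\pi$ be the set of the other primes dividing $n$.

Consider a maximal chain of blocks of $F$ through any point. A factor $B/B'$ of size $p^d$ has $d\le{\rm rank}(G_p)$. So $|F_\pi|$ is coprime to $|\AGL(d,p)|$, and $(F_\pi)_B$ is trivial on $B/B'$. Hence every orbit of $F_\pi$ has length at most $|G_\pi|$, and $G_\pi$ and $H_\pi$ have the same orbits. These form a block system of $\la G,H\ra$, on which it acts as the $p$-group $\la G_p,H_p\ra$ does. As $p$ varies, these actions are jointly faithful.
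\end{proof}

We next need to understand the orbitals of a group generated by regular abelian subgroups.

\begin{defn}
A {\bf family} on $\Omega$ is a nonempty set $\FF$ of regular abelian subgroups of $\Sym(\Omega)$ that is closed under conjugation by $K=\la\FF\ra$. We write $K^{[p]}=\la X_p:X\in\FF\ra$. The family is {\bf $p$-rigid} if, whenever $B/B'$ is primitive for $K$ and has $p$-power size, the groups $X_B$ $(X\in\FF)$ all induce the same group on $B/B'$. A {\bf flat} is a nonempty set $\Delta\subseteq\Omega$ on which $X_\Delta$ is transitive for every $X\in\FF$.
\end{defn}

Nonempty intersections of flats are flats, and any group normalizing $\FF$ permutes the flats. The restrictions of the groups $X_\Delta$ to a flat $\Delta$ form a family $\FF(\Delta)$, which generates a group $K(\Delta)\le\Sym(\Delta)$. A family also induces a family on any block system of $K$, and the preimages of its flats are flats.

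\begin{lem}\label{rigid}
In the situation of Theorem \ref{solvable}, let $\FF$ be the set of $F$-conjugates of $G$ and $H$. Then $\FF(\Delta)$ is $p$-rigid for every flat $\Delta$ and every odd prime $p$.
\end{lem}

\begin{proof}
Let $B/B'$ be primitive for $K(\Delta)$, of $p$-power size. Take a maximal chain $B_0\subset\dots\subset B_t=\Omega$ of blocks of $F$, starting at a point of $B'$. Let $i$ be least such that $E=B\cap B_i$ is not contained in $B'$. As $E$ is a block of $K(\Delta)$, primitivity implies that $E$ meets every member of $B/B'$. So for $X\in\FF$, the groups $X_B$ and $X_E$ induce the same group on $B/B'$.

Since $B\cap B_{i-1}\subseteq B'$, this group is determined by the action of $X_E$ on the members of $B_i/B_{i-1}$ that meet $E$. In particular $B_i/B_{i-1}$ has $p$-power size. By Lemma \ref{minimal}, $X_E$ acts as the group of all translations of $B_i/B_{i-1}$ that preserve this set of members, and this does not depend on $X$.
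\end{proof}

The proof of the next lemma uses two classical results. By Thompson's $P\times Q$ lemma \cite[Theorem 5.3.4]{Gor}, a $q'$-automorphism of a $q$-group is trivial if it centralizes a subgroup that contains its own centralizer. By Theorem B of Hall and Higman \cite[Theorem 11.1.1]{Gor}, if $p\ge5$, then a solvable irreducible linear group over $\F_p$ has no element $g\ne1$ with $(g-1)^2=0$.

\begin{lem}\label{generic}
Let $p$ be an odd prime and $\FF$ a $p$-rigid family on $\Omega$, with $K=\la\FF\ra$ solvable. If $p=3$, assume that some member of $\FF$ has a cyclic Sylow $3$-subgroup. Suppose that no flat other than $\Omega$ contains both of the points $o$ and $x$. Then the orbit $K_ox$ is a union of orbits of $[K,K^{[p]}]$.
\end{lem}

\begin{proof}
The permutation module $\C\Omega$ is multiplicity-free, since $K$ has a regular abelian subgroup. For an irreducible submodule $I$, let $e_I$ be the orthogonal projection onto $I$. The adjacency matrix $A$ of the orbital of $(o,x)$ is a linear combination of the $e_I$. Taking the trace of $Ae_I$ shows that $e_I$ occurs only if $e_I(x,o)\ne0$. It is therefore enough to prove that $[K,K^{[p]}]$ is trivial on every such $I$.

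Fix one. Its elements are constant on the orbits of its kernel, and all our hypotheses pass to the action on these orbits. So we may assume that $I$ is faithful. We must show that $X_p\le Z(K)$ for every $X\in\FF$.

We first claim that if $\BB$ is a block system and $o\in B\in\BB$, then $N=\fix_K(\BB)$ is faithful on $B$. Let $C\in\BB$ contain $x$. The composite of the projections $\C B\to I\to\C C$ is a nonzero $N$-homomorphism, so some irreducible $N$-module $\psi$ occurs in all three modules.

Let $X\in\FF$. As $X_B$ is regular and abelian on $B$, distinct constituents of $\C B$ have distinct restrictions to $X_B$. Conjugation by $g\in X$ does not change these restrictions. Hence $\psi$ occurs in $\C(gB)$ if and only if $\psi^g\cong\psi$. The union of the blocks in which $\psi$ occurs is therefore an orbit of a subgroup of $X$, for every $X$. It is a flat containing $o$ and $x$, so it is $\Omega$. Thus $\psi$ is $K$-invariant. By Clifford's theorem, $I$ restricts to a multiple of $\psi$, so $\psi$ is faithful. This proves the claim, and shows that $X_B$ is its own centralizer in $N$.

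Let $q\ne p$ be a prime, and take $\BB$ to be the orbits of $O_q(K)$. Then $X_p$ normalizes the $q$-group $O_q(K)X_B$ and centralizes its self-centralizing subgroup $X_B$. By Thompson's lemma, $X_p$ centralizes $O_q(K)$. If we show that $O_p(K)$ is central in $K$, then $X_p$ centralizes the Fitting subgroup. As $K$ is solvable, $X_p$ then lies in the Fitting subgroup, and so in $O_p(K)$, and we are done.

Let $Z=O_p(Z(K))$. This group is cyclic because $I$ is faithful, and it lies in every $X\in\FF$. By the claim, $Z$ is the kernel of the action on its own orbits. Suppose that $O_p(K)\ne Z$. Then there is a block $B$ of $p$-power size such that $B/Zo$ is primitive.

Put $R=\la X_B:X\in\FF\ra\trianglelefteq K$. By rigidity, $R$ induces a regular elementary abelian group on $B/Zo$ and on each of its translates. So $E=R/Z$ is a nontrivial elementary abelian $p$-group. Since each $X_B$ is self-centralizing in $R$, the center of $R$ lies in every $X$, and so equals $Z$. Commutation therefore defines a nondegenerate $K$-invariant alternating form on $E$. The subspace $E_X=X_B/Z$ satisfies $E_X^\perp=E_X$. As $X$ is trivial on $E_X$, it is also trivial on $E/E_X$. Hence $(g-1)^2=0$ on $E$ for all $g\in X$.

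We deduce that $K$ fixes a nonzero vector of $E$. If $p\ge5$, the Hall--Higman theorem shows that every $X$, and hence $K$, is trivial on any irreducible submodule of $E$. If $p=3$, then $|E_X|=3$ and $E$ is a plane. The images in $E$ of the point stabilizers in $R$ are lines other than $E_X$, and $K$ permutes them. So $K$ is not transitive on the four lines of $E$. Two transvections with different axes generate $\SL(2,3)$, so all the transvections induced by members of $\FF$ have the same axis, which $K$ fixes pointwise.

Thus some $t\in R\setminus Z$ is central modulo $Z$. As $K/Z$ is faithful on the orbits of $Z$, and $X/Z$ is regular and abelian on them, $t$ lies in every $X$. So $t\in Z$, a contradiction.
\end{proof}

It remains to compare two regular abelian $p$-groups. We need one fact from multilinear algebra.

\begin{lem}\label{forms}
Let $V$ and $W$ be finite $\F_p$-spaces and $k\in\{1,2\}$. Let $\Phi:V^d\to W$ be a nonzero symmetric multilinear map, where
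$$d>k(\dim W-1)+(k-1)\dim V.$$
For $v\in V$, let $W(v)$ be the span of the values of $\Phi$ when its first $k$ arguments equal $v$. Then there are a nonzero $w\in W$ and a hyperplane $V_0$ of $V$ such that $w\in W(v)$ for all $v\notin V_0$.
\end{lem}

\begin{proof}
We use induction on $\dim W$. Suppose that $0\ne W(v)\ne W$ for some $v$. Setting the first $k$ arguments equal to $v$ gives a nonzero map $V^{d-k}\to W(v)$ that satisfies the hypothesis. By symmetry, the subspaces attached to this map lie in those attached to $\Phi$, and the result follows by induction.

Otherwise each $W(v)$ is $0$ or $W$. The vectors with $W(v)=0$ do not span $V$. Indeed, any $d$-tuple from a basis of such vectors repeats some vector $k$ times, which would force $\Phi=0$. So these vectors lie in a hyperplane $V_0$, and any nonzero $w$ will do.
\end{proof}

For a function $b$ between abelian groups, write $\partial_vb(x)=b(x+v)-b(x)$.

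\begin{lem}\label{compare}
Let $G$ and $H$ be regular abelian groups on $\Omega$ that generate a $p$-group. Identify $\Omega$ with $G$, written additively, so that $o=0$. Let $m>0$ have multiplicative order $p-1$ modulo $|G|$, and let $\tau_G=\mu_m^G$ and $\tau_H=\mu_m^H$ be the multipliers at $o$. Let $D$ be the normal closure of $\tau_G\tau_H^{-1}$ in $\la\tau_G,\tau_H\ra$. Suppose that $k\in\{1,2\}$ and that the rank $r$ of $G$ satisfies
$$p-1>k(r-1)+(k-1)r.$$
Then there is $\delta\in D$ such that one of the following holds:
\begin{enumerate}
\item $H^\delta=G$;
\item there are subgroups $L\le W\le U$ of $G$ with $|L|=|G:U|=p$, and a function $b:G\to W$ constant on the cosets of $W$, such that the permutation $x\mapsto x+b(x)$ lies in $\la G,H^\delta\ra$, and for every $v\notin U$ the values of $\partial_v^kb$ generate a group containing $L$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{schur}, $D$ lies in the $p$-group $\la G,H\ra^{(2)}$. The groups $\la\tau_G\ra$ and $\la\tau_H\ra$ have order $p-1$ and are complements to $D$, and $D\tau_G=D\tau_H$. By the Schur--Zassenhaus theorem, $\tau_H^\delta=\tau_G$ for some $\delta\in D$. Replace $H$ by $H^\delta$. Then $P=\la G,H\ra$ is still a $p$-group, and one permutation $\tau$ conjugates each element of $G$ and of $H$ to its $m$th power.

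Suppose that $A=G\cap H$ is not $G$. The group $A$ is central in $P$, and the $p$-group induced by $P$ on the orbits of $A$ has a nontrivial central element. This is induced by some $g\in G$ and by some $h\in H$, and we may assume that $g(o)=h(o)$. Then $\gamma=g^{-1}h$ fixes each orbit of $A$ and commutes with $A$. So $\gamma(x)=x+c(x)$, where $c:G\to A$ is constant on the cosets of $A$. We have $c(0)=0$, and $c\ne0$ because $g\notin A$. The equation $\tau\gamma\tau^{-1}=g^{-m}h^m$ reads
\begin{equation}\label{weight}
m\,c(m^{-1}x)=\sum_{j=0}^{m-1}c(x+jg).
\end{equation}

Let $W=\{a\in A:pa=0\}$. Some multiple $b=p^ic$ is nonzero and takes its values in $W$. It corresponds to a power of $\gamma$, and it also satisfies (\ref{weight}). Since $G$ and $W$ are $p$-groups, all sufficiently long iterated differences of $b$ vanish. Let $d$ be the greatest length of one that does not. Then $d\ge1$, as $b$ is not constant. The function $\partial_{v_1}\cdots\partial_{v_d}b$ is a constant $\Phi(v_1,\dots,v_d)$, and $\Phi$ is a nonzero symmetric multilinear map on $V=G/(pG+A)$.

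Applying $\partial_{v_1}\cdots\partial_{v_d}$ to (\ref{weight}) gives $m^{1-d}\Phi=m\Phi$. As $m$ is a primitive root modulo $p$, it follows that $p-1$ divides $d$. So $d\ge p-1$. Both $V$ and $W$ have dimension at most $r$, so Lemma \ref{forms} applies. Let $L=\la w\ra$, and let $U$ be the preimage of $V_0$ in $G$. Every element of $W(v)$ is an integer combination of values of $\partial_v^kb$, so (2) holds.
\end{proof}

\section{Graph Theoretic Results}

We begin with $p$-groups, where the bound on the rank is better and the argument is short.

\begin{thm}\label{pgroup}
Let $G$ be an abelian $p$-group of rank less than $p$. If $\Gamma=\Cay(G,S)$ is not a $p$-wreath, then every regular abelian subgroup $H$ of $\Aut(\Gamma)$ is conjugate to $G$ in $\Aut(\Gamma)$.
\end{thm}

\begin{proof}
By Sylow's theorem we may assume that $\la G,H\ra$ is a $p$-group. Apply Lemma \ref{compare} with $k=1$, noting that $D\le\Aut(\Gamma)$ by Lemma \ref{schur}. Suppose that case (2) holds. Then $x\mapsto x+b'(x)$ is an automorphism of $\Gamma$ whenever $b'$ is an integer combination of translates of $b$. It maps the arc $(0,s)$ to an arc with difference $s+\partial_sb'(0)$. So $s+L\subseteq S$ for all $s\in S\setminus U$, and $\Gamma$ is a $p$-wreath. Hence case (1) holds.
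\end{proof}

For groups of arbitrary order, an automorphism that acts on $G_p$ as in Lemma \ref{compare} may do almost anything on the other cosets of $G_p$. Flats let us control this, at the cost of using second differences in place of first differences.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{solvable} with $K_0=\Aut(\Gamma)$. Identify the vertices with $G$ so that $o=0$; the connection set is still $S$. Let $\FF$ be the family of $F$-conjugates of $G$ and $H$, and let $K=\la\FF\ra$. Then $K$ is solvable and $K\le\Aut(\Gamma)$.

Let $p$ be a prime dividing $|G|$ that satisfies the hypotheses of (1). Then $p$ is odd, and $G_p$ is cyclic if $p=3$. For a flat $\Delta$, call the orbits of $[K(\Delta),K(\Delta)^{[p]}]$ the {\bf $p$-classes} of $\Delta$. They are blocks of $K(\Delta)$, so they are cosets of a subgroup $T(\Delta)$ of $G$, and $T(x+\Delta)=T(\Delta)$ for $x\in G$. The group $K(\Delta)^{[p]}$ acts centrally on the set of $p$-classes. Hence the groups $(X_\Delta)_p$ $(X\in\FF)$ all induce the same semiregular group $Z(\Delta)$ on this set. The group $F$ permutes the flats, and respects their $p$-classes and the groups $Z(\Delta)$.

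Write $\Delta(u)$ for the smallest flat containing $0$ and $u$. Lemmas \ref{rigid} and \ref{generic}, applied to $\FF(\Delta(u))$, show that
\begin{equation}\label{orbit}
\text{the orbit of $u$ under $K(\Delta(u))_o$ is a union of $p$-classes of $\Delta(u)$.}
\end{equation}
In particular, if $u\in S$ then $u+T(\Delta(u))\subseteq S$.

The set $\Omega_p=G_po=H_po$ is invariant under the $p$-group $\la G_p,H_p\ra$, and under the multipliers of $G$ and $H$ at $o$. Choose $m>0$ coprime to $|G|$ and of order $p-1$ modulo $|G_p|$. Put $\tau_G=\mu_m^G$ and $\tau_H=\mu_m^H$. Since $p\ge3\,{\rm rank}(G_p)$, we may apply Lemma \ref{compare} with $k=2$ to the actions of $G_p$ and $H_p$ on $\Omega_p$. The resulting permutation of $\Omega_p$ is induced by an element $\delta$ of the normal closure of $\tau_G\tau_H^{-1}$ in $\la\tau_G,\tau_H\ra$.

Suppose that case (2) of that lemma holds, with $L\le W\le U\le G_p$. Then some $\gamma\in K$ acts on $\Omega_p$ as $x\mapsto x+b(x)$. Let $u\in G$ have $p$-part $v$, and put $\Delta=\Delta(u)$. We claim that
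\begin{equation}\label{second}
\partial_v^2b(x)\in T(\Delta)\qquad\text{for all }x\in G_p.
\end{equation}
Consider the flats $x+\Delta$ and $\Delta_1=\gamma(x+\Delta)$. Since $v\in(G_\Delta)_p$, the $p$-classes of the points $x$, $x+v$ and $x+2v$ are successive images under an element of $Z(x+\Delta)$. So the $p$-classes of the points
$$y_j=\gamma(x+jv)=x+jv+b(x+jv)\qquad(j=0,1,2)$$
are successive images under an element of $Z(\Delta_1)$. That element is induced by a translation in $G$. Therefore
$$w=\partial_v^2b(x)=y_2-2y_1+y_0\in T(\Delta_1),$$
and $y_0$ and $y_0+w$ lie in one $p$-class of $\Delta_1$. As $w\in W$, their preimages under $\gamma$ are $x$ and $x+w$. These lie in one $p$-class of $x+\Delta$, which proves (\ref{second}).

Now let $u\in S\setminus(U+G_{p'})$. Then $v\notin U$, so $L\le T(\Delta(u))$ by (\ref{second}). By (\ref{orbit}), $u+L\subseteq S$. Thus $\Gamma$ is a $p$-wreath, contrary to hypothesis.

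So $H_p^\delta$ and $G_p$ induce the same group on $\Omega_p$. There is therefore an isomorphism $\phi_p:H_p\to G_p$ with $\phi_p(h)o=\delta^{-1}(ho)$. This proves (1).

We need one more property of $\phi_p$. Let $\Delta$ be a flat containing $o$. Both $\tau_G$ and $\tau_H$ fix $\Delta$. If $[o]$ denotes the $p$-class of $o$, then both send $z[o]$ to $z^m[o]$ for $z\in Z(\Delta)$. Hence $\delta$ fixes each class $z[o]$. So for $h\in(H_\Delta)_p$, the element $\phi_p(h)$ lies in $G_\Delta$ and induces the same element of $Z(\Delta)$ as $h$ does.

Now assume the hypotheses of (2), and let $\phi=\prod_p\phi_p:H\to G$. Take $h\in H$ and put $\Delta=\Delta(ho)$. The derived subgroup $K(\Delta)'$ is the product of the groups $[K(\Delta),K(\Delta)^{[p]}]$. By the last paragraph, $h$ and $\phi(h)$ induce the same permutation of the orbits of $K(\Delta)'$. By (\ref{orbit}), applied for every $p$, the orbit of $ho$ under $K(\Delta)_o$ is a union of these orbits. Hence $(o,ho)$ and $(o,\phi(h)o)$ lie in the same orbital of $K$.

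Since $G,H\le K$ and $\phi$ is an isomorphism, it follows that the permutation $ho\mapsto\phi(h)o$ preserves every orbital of $K$. It is an automorphism of $\Gamma$, and it conjugates $H$ to $G$.
\end{proof}

For some Sylow subgroups, the converse of Theorem \ref{main}(1) also holds.

\begin{cor}\label{criterion}
Let $G$ be an abelian group and $\Gamma=\Cay(G,S)$. Suppose that $G_p$ has rank at most $p/3$, and is either elementary abelian or cyclic of order $p^2$. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is isomorphic to a Cayley digraph of an abelian group $H$ with $H_p\not\cong G_p$;
\item $\Gamma$ is a $p$-wreath.
\end{enumerate}
\end{cor}

\begin{proof}
That (1) implies (2) is Theorem \ref{main}. Assume (2), and choose $g\in G_p\setminus U$ and $0\ne l\in L$. The permutation that adds $l$ on $U$ and fixes all other vertices is an automorphism of $\Gamma$. Let $h$ be its composite with translation by $g$. Then $h$ commutes with $U$, and $h^p$ is translation by $pg+l$. So $H=\la U,h\ra$ is a regular abelian subgroup of $\Aut(\Gamma)$. If $G_p$ is elementary abelian, then $h$ has order $p^2$. If $G_p\cong\Z_{p^2}$, we may take $l=-pg$, and then $H_p\cong\Z_p^2$.
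\end{proof}

In particular, suppose that $G$ has square-free exponent and that each noncyclic $G_p$ has rank at most $p/3$. Then $\Cay(G,S)$ is a Cayley digraph of more than one abelian group if and only if $S$ is invariant under a nontrivial transvection of some Sylow subgroup of $G$. Here the transvection is extended to act trivially on the other Sylow subgroups.

Our last result shows that the rank bound in Theorem \ref{pgroup} is within one of best possible, and so the bound in Theorem \ref{main} is within a factor of about three. Polynomial identities of degree $p$ also lie behind the non-CI digraphs of Muzychuk \cite{Muz03} and Somlai \cite{Som}.

\begin{eg}\label{sharp}
Let $p$ be odd. The group $G=\Z_{p^2}^4\times\Z_p^{p-3}$, of rank $p+1$, has a Cayley digraph that is not a $p$-wreath but is a Cayley digraph of an abelian group $H\not\cong G$.
\end{eg}

\begin{proof}
Let $W=\{g\in G:pg=0\}$, and identify $G/W$ with $V=\F_{p^2}^2$. Write $\bar g$ for the image of $g$ in $V$. Choose distinct $t_0,\dots,t_{p+1}\in\F_{p^2}$, and put $\ell_j(x)=x_1+t_jx_2$. There are nonzero $c_j\in\F_{p^2}$ with $\sum_jc_jt_j^i=0$ for $0\le i\le p$. Let $C(a,b)=((a+b)^p-a^p-b^p)/p\in\Z[a,b]$, and let $\Tr$ be the trace to $\F_p$. Define
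$$\kappa(x,y)=\big(\Tr(c_jC(\ell_j(x),\ell_j(y)))\big)_j,\qquad \theta(x)=\big(\Tr(c_j\ell_j(x)^p)\big)_j.$$
Both maps take values in the space of vectors in $\F_p^{p+2}$ with coordinate sum $0$, and $\kappa$ is a symmetric $2$-cocycle. Choose $y_0\in G$ with $\theta(\bar y_0)\ne0$. Identify $W$ with this space in such a way that $py_0=\theta(\bar y_0)$.

The maps $g\mapsto g+y+\kappa(\bar g,\bar y)$, for $y\in G$, form a regular abelian group $H$. Since $\sum_{i=1}^{p-1}C(ia,a)\equiv-a^p\pmod p$, the $p$th power of the map given by $y$ is translation by $py-\theta(\bar y)$. So $W$ and $y_0$ generate an elementary abelian subgroup of $H$ of rank $p+2$, and $H\not\cong G$.

Let $W_j$ be the hyperplane of $W$ on which the $j$th coordinate vanishes. Choose $u_j,u_j'\in G$ whose images form an $\F_p$-basis of $\ker\ell_j$, and put
$$S=\bigcup_j\big((u_j+W_j)\cup(u_j'+W_j)\big).$$
The $j$th coordinate of $\kappa(x,y)$ depends on $x$ only through $\ell_j(x)$. Hence $H$ acts by automorphisms on $\Cay(G,S)$.

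Suppose that $L\le U$ makes this digraph a $p$-wreath. Then $L\le W$. The cosets belonging to any two indices generate $G$. So for all but at most one $j$, some $s\in S\setminus U$ lies in $u_j+W_j$ or $u_j'+W_j$. As $S\cap(s+W)=s+W_j$, this gives $L\le W_j$. Any $p+1$ of the $W_j$ intersect trivially, a contradiction.
\end{proof}

\section{Future Work}

Theorem \ref{main} says where a second abelian group can come from, but it does not list all the groups that arise. The proof of Corollary \ref{criterion} produces a new regular abelian group by changing one relation of $G$ across a generalized wreath decomposition. The same can be done whenever $S\setminus U$ is a union of cosets of $L\le U$, with no restriction on $|L|$ or $|G:U|$: one alters the addition of $G$ by a symmetric $2$-cocycle $G/U\times G/U\to L$. Call this a twist.

\begin{prob}
Suppose that the primes dividing $|G|$ are large compared with the ranks of the Sylow subgroups. Can every regular abelian subgroup of $\Aut(\Cay(G,S))$ be obtained from $G$, up to conjugacy, by a sequence of twists?
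\end{prob}

Theorem \ref{main}(2) gives a positive answer when no twist is available. There is also a small gap in the bounds on the rank.

\begin{prob}
Does Theorem \ref{pgroup} hold for groups of rank $p$? Can $p/3$ be replaced by $p$ in Theorem \ref{main}?
\end{prob}

\end{document}
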